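# A short proof that the space of Hopf links is homotopy equivalent to S³/Q₈

Claude

*Autonomous unpublished manuscript*

**Abstract.** Boyd and Bregman showed that the space of unparametrised smooth Hopf links in ℝ³ is homotopy equivalent to $S^3/Q_8$. We give a short proof from the same input, Hatcher's theorem on a single unknot. One innermost-disc argument, for one link at a time, replaces their parametrised removal of intersections. Quaternion multiplication then identifies the space, up to homotopy, with the space of ordered pairs of distinct points of $\mathbb{RP}^2$.

## 1. Introduction

Knots and links are smooth, unoriented, unparametrised submanifolds, with the $C^\infty$ topology. Let $\mathcal E$ be the component of the space of links in $\mathbb R^3$ containing the Hopf link
$$H=\{x^2+y^2=1,\ z=0\}\ \cup\ \{(x-1)^2+z^2=1,\ y=0\}.$$
Let $\mathcal L$ be the space of Hopf links in $S^3$. Let $\mathcal G\subset\mathcal L$ consist of the links $A\cup A^\perp$, where $A$ is a great circle and $A^\perp$ is the great circle in the orthogonal plane.

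**Theorem** (Boyd–Bregman [BB]).

- **(A)** $\mathcal E\simeq S^3/Q_8$, where $Q_8=\{\pm1,\pm i,\pm j,\pm k\}$.
- **(B)** The inclusion into $\mathcal E$ of the Hopf links made of two Euclidean circles is a homotopy equivalence.
- **(C)** The inclusion $\mathcal G\to\mathcal L$ is a homotopy equivalence, and $\mathcal G\cong\mathbb{RP}^2\times\mathbb{RP}^2$.

Part (A) is the main theorem. We obtain (C) on the way to it, and (B) as a short corollary.

### Previous work

Goldsmith [Go] computed the topological motion groups of torus links. Damiani and Kamada [DK] showed that the space of round Hopf links has fundamental group $Q_8$.

Boyd and Bregman first prove (B). They remove the intersection arcs between a family of spanning discs and a family of ellipsoids. This requires ordering and timing the moves, choosing collars, and gluing the isotopies over the parameter space. They deduce (A) by a five-stage equivariant deformation retraction of a 12-manifold.

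For links in $S^3$ there is an earlier route. Havens and Koytcheff [HK] showed that the space of parametrised Hopf links in $S^3$ is homotopy equivalent to $SO(4)$. They also showed that the space of cores of a solid torus is contractible, which is Proposition 1 below. They work with diffeomorphism groups of link complements and use the Hatcher–Ivanov theorem on spaces of incompressible surfaces [H76, Iv]. In that route, the parametrised removal of intersections takes place inside the cited theorem.

### What is new

The contribution is the proof, which is simpler in two places.

1. **No intersections are removed in families.** We cover the space of cores by open sets, one for each meridian disc. The only surgery needed then concerns one fixed curve and finitely many fixed discs (Lemma 3). We quote no result about the homotopy type of a space of links or surfaces, or of a diffeomorphism group.
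2. **Round links in ℝ³ are not needed for (A).** Translation in the group $S^3$ reduces (A) to the links of $\mathcal G$ that miss the point $1$. These form the complement of the diagonal in $\mathbb{RP}^2\times\mathbb{RP}^2$.

The individual techniques have precedents. Contracting complexes by surgery is familiar from [H91, Mc]. Systems of disjoint spheres are used to study spaces of split links in [BH, BB2]. Splitting off a factor $S^3$ by translation is standard for knot spaces; see [Bu]. The quaternionic description of planes in $\mathbb R^4$ is classical and is also used in [BB].

### Results used

The one deep input is Hatcher's theorem on the unknot, in the following two forms [H83, Appendix, (7) and (6)]. Both are equivalent to the Smale conjecture, and both are also inputs to [BB].

- **(H1)** The inclusion of the great circles into the space $\mathcal O$ of unknots in $S^3$ is a homotopy equivalence.
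- **(H2)** The space of long unknots is contractible.

A *long knot* is an embedded line in $\mathbb R\times\mathbb R^2$ that coincides with the axis $\mathbb R\times0$ outside $(0,1)\times\mathbb R^2$. See also [Bu, §1] for (H2).

We also use three classical facts.

- **(F1)** Finitely many disjoint meridian discs of a solid torus can be carried to standard cross-sections by an ambient isotopy. This is a standard consequence of Alexander's theorem.
- **(F2)** If a connected sum of knots is trivial, then so is each summand, since genus is additive [Li, Chapter 2].
- **(F3)** Isotopies extend to ambient isotopies, also in families [P60]. In particular, forgetting a component of a link, or a marked point of its complement, is a fibre bundle.

Spaces of links are metrisable Fréchet manifolds, so they have the homotopy type of CW complexes [P66]. It therefore suffices to prove weak homotopy equivalences, which we call *equivalences*.

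## 2. Cores of a solid torus

Let $\mathbb D$ be the closed unit disc and let $V=S^1\times\mathbb D$. Let $\mathcal C$ be the space of knots in $\operatorname{int}V$ isotopic there to the core $S^1\times0$.

For a great circle $A$, choose orthonormal coordinates $(z,w)\in\mathbb C^2$ with $A=\{z=0\}\cap S^3$. The map $(z,w)\mapsto(z/|z|,w)$ identifies $S^3\setminus A$ with $\operatorname{int}V$, and $A^\perp$ with the core.

**Proposition 1.** *The space $\mathcal C$ is weakly contractible.*

We use a general form of the nerve lemma. It is a special case of [Lu, Theorem A.3.1], and the Appendix gives an elementary proof.

**Lemma 2.** *Let $K$ be a contractible simplicial complex. Let $(U_v)$ be an open cover of a space $X$, indexed by the vertices of $K$. Suppose that:*

- *(a) for each $x\in X$, the full subcomplex $K_x$ on the vertices $\{v:x\in U_v\}$ is contractible;*
- *(b) for each simplex $\sigma$ of $K$, the set $U_\sigma=\bigcap_{v\in\sigma}U_v$ is weakly contractible.*

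*Then $X$ is weakly contractible.*

By a *meridian disc* we mean a smooth properly embedded disc in $V$ whose boundary is $\{c\}\times\partial\mathbb D$ for some $c$. Let $K$ be the simplicial complex whose vertices are the meridian discs and whose simplices are the finite nonempty sets of pairwise disjoint discs. The vertices are actual discs, not isotopy classes, and they form a discrete set. Put
$$U_D=\{C\in\mathcal C:\ C\text{ meets }D\text{ in exactly one point, transversally}\}.$$
This is an open subset of $\mathcal C$. The next two lemmas verify the hypotheses of Lemma 2, and so prove Proposition 1.

**Lemma 3.** *The complex $K$ is contractible, and so is $K_C$ for every $C\in\mathcal C$. In particular, the sets $U_D$ cover $\mathcal C$.*

*Proof.* We treat $K_C$. For $K$, take $\phi=\mathrm{id}$ below and omit all mention of $C$.

Choose a diffeomorphism $\phi$ of $V$ that is the identity near $\partial V$ and takes the core to $C$. Every disc $\phi(\{c\}\times\mathbb D)$ is a vertex of $K_C$, so $K_C$ is nonempty. It suffices to show that the subcomplex spanned by finitely many vertices $D_1,\dots,D_m$ is null-homotopic in $K_C$.

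By Sard's theorem, we can choose $c$ so that $P=\phi(\{c\}\times\mathbb D)$ meets each $D_i$ transversally, in interior circles disjoint from $C$. We keep $P$ fixed and induct on the number of these circles, summed over $i$. If there are none, the subcomplex lies in a cone with apex $P$.

Otherwise, among the discs in $P$ bounded by these circles, choose a disc $\Delta$ that is minimal under inclusion. Say $\partial\Delta\subset D_1$. By minimality,

$$\operatorname{int}\Delta\cap D_1=\emptyset,\qquad\text{and}\qquad \Delta\cap D_j=\emptyset\ \text{ whenever }D_j\cap D_1=\emptyset. \tag{1}$$

Indeed, an intersection circle violating (1) would be disjoint from $\partial\Delta$. It would therefore lie inside $\Delta$ and bound a smaller disc.

Let $\Delta_1\subset D_1$ be the disc bounded by $\partial\Delta$. Then $(D_1\setminus\Delta_1)\cup\Delta$ is an embedded disc with a corner along $\partial\Delta$. There it bounds one of the four quadrants formed by $D_1$ and $P$. Push the whole disc slightly towards the side of this quadrant, moving its boundary to a nearby standard meridian, and round the corner. The resulting meridian disc $D'$ has three properties.

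- It is disjoint from $D_1$ and from every $D_j$ disjoint from $D_1$, by (1).
- It meets $P$ only in parallel copies of the circles of $P\cap(D_1\setminus\Delta_1)$. These intersections are transverse and miss $C$, and there are fewer of them than for $D_1$.
- It meets $C$ transversally in at most two points, since $D_1$ and $P$ each meet $C$ once and the corner misses $C$. The number of points is odd, because $D'$ is a meridian disc and $C$ generates $H_1(V)$. So it is one, and $D'\in K_C$.

By the first and third properties, every simplex of our subcomplex that contains $D_1$ spans a simplex of $K_C$ together with $D'$. Sliding the vertex $D_1$ linearly to $D'$ therefore homotopes our subcomplex into the one spanned by $D',D_2,\dots,D_m$. The latter is null-homotopic by the second property and induction. ∎

**Lemma 4.** *For every simplex $\sigma$ of $K$, the space $U_\sigma$ is weakly contractible.*

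*Proof.* By (F1), we may assume that the discs of $\sigma$ are $\{c_i\}\times\mathbb D$. Then $U_\sigma$ contains the core. Let $(C_t)_{t\in S^n}$ be a family in $U_\sigma$.

By transversality and compactness, the points $c_i$ have a closed neighbourhood $N\subset S^1$ such that each $C_t\cap(N\times\mathbb D)$ is the graph of a smooth function $w_t:N\to\operatorname{int}\mathbb D$. Choose a smooth $\beta:S^1\to[0,1]$, supported in $\operatorname{int}N$ and equal to $1$ near each $c_i$. Replacing $w_t$ by $(1-s\beta)w_t$, for $0\le s\le1$, deforms the family within $U_\sigma$.

Afterwards, every $C_t$ agrees with the core on a fixed neighbourhood of the discs. It thus consists of one long knot in each cylinder between consecutive discs. Viewed in $S^3$, the curve $C_t$ is the connected sum of these knots, and it is unknotted because it is isotopic to $A^\perp$. By (F2), all the long knots are trivial. Applying (H2) in each cylinder contracts the family to the core within $U_\sigma$. ∎

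## 3. Proof of (A) and (C)

Regard $S^3$ as the group of unit quaternions. For $\mathcal X\subset\mathcal L$, let $\widetilde{\mathcal X}$ be the double cover obtained by ordering the two components. Let $\mathcal X_1\subset\mathcal X$ consist of the links that miss the point $1$.

### Step 1. The inclusion $\mathcal G\to\mathcal L$ is an equivalence

Consider the fibre bundle
$$p:\widetilde{\mathcal L}\to\mathcal O,\qquad (A,B)\mapsto A.$$
It maps $\widetilde{\mathcal G}$ homeomorphically onto the space of great circles. Since $\mathcal L$ and $\widetilde{\mathcal G}$ are path connected, so is $\widetilde{\mathcal L}$.

By (H1), the restriction of $p$ to $\widetilde{\mathcal G}$ is an equivalence. Hence $p$ is onto on $\pi_1$, and its fibres are path connected. The fibre over a great circle $A$ is therefore exactly the isotopy class of $A^\perp$ in $S^3\setminus A$, which is $\mathcal C$.

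By Proposition 1, $p$ is an equivalence. Thus $\widetilde{\mathcal G}\to\widetilde{\mathcal L}$ is an equivalence, and so is the map $\mathcal G\to\mathcal L$ that it covers.

### Step 2. Passing from $S^3$ to $\mathbb R^3$

**Lemma 5.** *Let $\mathcal X\subset\mathcal L$ be invariant under left multiplication by $S^3$. If $\mathcal X\to\mathcal L$ is an equivalence, then so is $\mathcal X_1\to\mathcal L_1$.*

*Proof.* The pairs $(L,q)$ with $q\in S^3\setminus L$ form a fibre bundle over $\mathcal L$. The inclusion of its restriction over $\mathcal X$ is an equivalence, by the five lemma. The homeomorphism $(L,q)\mapsto(q^{-1}L,q)$ identifies this inclusion with $\mathcal X_1\times S^3\to\mathcal L_1\times S^3$. ∎

In particular, $\mathcal G_1\to\mathcal L_1$ is an equivalence.

### Step 3. Computing $\mathcal G$ and $\mathcal G_1$

A link in $\mathcal G$ is the same thing as a pair $\pm T$, where $T$ is an orthogonal involution of $\mathbb R^4$ with two 2-dimensional eigenspaces. The link is the set of unit eigenvectors.

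These involutions are exactly the maps
$$T_{u,v}(x)=uxv,\qquad u,v\text{ unit imaginary quaternions}.$$
Indeed, $T_{i,i}$ has eigenspaces $\langle1,i\rangle$ and $\langle j,k\rangle$, and the involutions in question are its conjugates under $SO(4)$. Every element of $SO(4)$ has the form $x\mapsto axb^{-1}$, and this conjugates $T_{i,i}$ to $T_{aia^{-1},\,bib^{-1}}$.

Since the centre of $S^3$ is $\{\pm1\}$, we have $T_{u,v}=\pm T_{u',v'}$ exactly when $u'=\pm u$ and $v'=\pm v$, with independent signs. We obtain a continuous bijection, hence a homeomorphism,
$$\mathbb{RP}^2\times\mathbb{RP}^2\to\mathcal G,\qquad([u],[v])\mapsto\{x\in S^3:\ uxv=\pm x\}.$$
Together with Step 1, this proves (C).

This link contains $1$ exactly when $uv=\pm1$, that is, when $[u]=[v]$. Thus $\mathcal G_1$ is the space of ordered pairs of distinct lines through the origin in $\mathbb R^3$. The Gram–Schmidt homotopy
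$$([u],[v])\mapsto\big([u],[v-s\langle u,v\rangle u]\big),\qquad0\le s\le1,$$
deformation retracts it onto the pairs of perpendicular lines.

The group $S^3$ acts transitively on these pairs by conjugation. The stabiliser of $([i],[j])$ is the preimage of the four diagonal matrices of $SO(3)$, which is $Q_8$. Hence
$$\mathcal L_1\simeq\mathcal G_1\simeq S^3/Q_8.$$

Finally, identify $S^3\setminus\{1\}$ with $\mathbb R^3$ by stereographic projection. The space $\mathcal L_1$ contains $H$ and is closed under isotopy in $\mathbb R^3$. We have just shown that it is connected. Therefore $\mathcal L_1=\mathcal E$, which proves (A). ∎

## 4. Round links: proof of (B)

A *round circle* in $S^3$ is a circle cut out by an affine 2-plane. Translating the plane to the origin deformation retracts the space $\mathcal O^r$ of round circles onto the great circles.

Let $\mathcal R\subset\mathcal L$ consist of the Hopf links with round components. The connected Möbius group acts transitively on $\mathcal O^r$. So the equivariant map $\widetilde{\mathcal R}\to\mathcal O^r$, $(A,B)\mapsto A$, is a fibre bundle.

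To find the fibre, project stereographically so that $A$ is the $z$-axis together with $\infty$. Then $B$ is a Euclidean circle whose open flat disc is crossed transversally by the axis. Such a circle is specified by:

- a non-vertical plane;
- a centre in that plane;
- a radius greater than the distance from the centre to the point where the plane meets the axis.

These circles form a space homeomorphic to $\mathbb R^3\times\mathbb R^2\times(0,\infty)$. It is connected and contains $A^\perp$, so all its members give Hopf links. It is therefore the fibre, and the fibre is contractible.

As in Step 1, it follows that $\mathcal G\to\mathcal R$ is an equivalence. By (C), so is $\mathcal R\to\mathcal L$. Lemma 5 now shows that $\mathcal R_1\to\mathcal L_1=\mathcal E$ is an equivalence, which is (B). ∎

## Appendix. Proof of Lemma 2

Let $f:S^n\to X$ be a map and write $K_t=K_{f(t)}$. We transfer $f$ to $K$, fill it in there, and transfer the filling back. The first part is a standard selection argument; compare [Us].

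**There is a map $g:S^n\to K$ with $g(t)\in K_t$ for all $t$.**

Consider pairs $(Z,M)$, where $Z\subset S^n$ is closed and $M$ is a nonempty finite subcomplex contained in $K_t$ for all $t\in Z$. We successively choose finite families $F_0,\dots,F_n$ of such pairs. In each family, the interiors of the sets $Z$ will cover $S^n$, and the following will hold.

> $(*)$ For $(Z,M)\in F_j$, take the union of the $M'$ over all pairs $(Z',M')$ in earlier families with $Z'\cap Z\neq\emptyset$. This union lies in $M$ and is null-homotopic there.

To construct $F_j$, fix $t$. The union of the $M'$ over earlier pairs with $t\in Z'$ is a finite subcomplex of $K_t$. By (a), it is null-homotopic in a larger nonempty finite subcomplex $M\subset K_t$. Since the $U_v$ are open, $M\subset K_s$ for all $s$ in a closed neighbourhood $Z$ of $t$. Shrink $Z$ so that it misses every earlier $Z'$ not containing $t$. Then $(*)$ holds. By compactness, finitely many such pairs suffice for $F_j$.

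Triangulate $S^n$ so finely that each $j$-simplex $\tau$ lies in $Z_\tau$ for some $(Z_\tau,M_\tau)\in F_j$. By $(*)$, we can define $g$ one skeleton at a time with $g(\tau)\subset M_\tau$. Then $g(t)\in K_t$ for all $t$.

**The map $f$ extends over the ball $B^{n+1}$.**

Since $K$ is contractible, $g$ extends over $B^{n+1}$. Replace this extension by a simplicial approximation on some triangulation $T$ of the ball. This moves each $g(t)$ within the smallest closed simplex containing it, so we still have $g(t)\in K_t$ for $t\in S^n$. Consequently,

$$f(t)\in U_{g(a)}\quad\text{whenever }t\in S^n\text{ lies in the open star of a vertex }a\text{ of }T. \tag{2}$$

A simplex $\rho$ of the barycentric subdivision of $T$ is a chain $\tau_0\subset\dots\subset\tau_r$ of simplices of $T$. Put $W_\rho=U_{g(\tau_0)}$. This set is weakly contractible by (b), and $W_{\rho'}\subset W_\rho$ for every face $\rho'$ of $\rho$.

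The simplex $\rho$ lies in the open star of every vertex of $\tau_0$. So (2) gives $f(\rho)\subset W_\rho$ whenever $\rho\subset S^n$. We can therefore extend $f$ over the remaining simplices, one skeleton at a time, sending each $\rho$ into $W_\rho$. ∎
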